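# Lattice control of the tail exponent and of the localization time in a polar lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly interacting dipolar lattice gases retain their initial density profile without any disorder. The transversal confinement is known to affect this behavior through the first few inter-site couplings. We show that it can also change the asymptotic decay $1/j^\beta$ of the interaction. The attainable exponents are exactly $\beta=3,5,7,\dots$, and we give a trap for each of them. We then prove that typical Fock states remain frozen for $(V/t)^\gamma$ hopping times for every $\gamma<\beta/2$, with a bound that does not grow with the system size. The confinement can therefore push the localization time beyond any prescribed power of the ratio $V/t$ of interaction to hopping.

## I. Introduction

Interactions alone can obstruct thermalization in a clean lattice. Hard-core bosons with strong nearest-neighbor interactions have a fragmented Hilbert space, but generally remain mobile within each fragment [1]. A dipolar tail shatters the fragments and slows the dynamics much further [2].

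The tail itself depends on the on-site wave functions [3,4]. Korbmacher *et al.* [5] obtained it in closed form for an isotropic harmonic trap. They found numerically that the dynamics resembles that of a power-law model whose exponent $\beta_{\rm eff}$ is fixed by the ratio of the first two couplings. Later work examined ground states [6] and the competition between localizing and delocalizing effects of the tail [7]. In these studies the interaction always decays as $1/j^3$ at large distances, and the evidence for localization comes from chains of at most 60 sites. Other proposals change the decay by periodic driving [8] or with auxiliary atoms [9].

The rigorous results that we know address different settings. Prethermalization theorems protect finitely many extensive charges [10], and the theory of metastability concerns local energy minima [11]. The closest work is that of De Roeck and Huveneers [12] (see also Ref. [13]). They showed that thermal fluctuations can replace quenched disorder to all orders in perturbation theory, in short-range bosonic models with large occupation numbers. We adopt their strategy of removing non-resonant transitions and then studying the graph of resonant ones. Here, however, occupations are 0 or 1, the effective disorder must come from the tail, and the tail also creates resonances between distant particles [14].

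In this paper we determine all asymptotic exponents that a static transversal confinement can produce. We also prove a lower bound on the lifetime of typical Fock states whose exponent grows linearly with that of the tail. The first result extends the control found in Ref. [5] to all distances. The second turns it into a statement about arbitrarily long chains.

Section II introduces the model, and Sec. III classifies the tails. Section IV describes the resonances, and Sec. V states the lifetime bound. Experimental aspects and conclusions follow in Secs. VI and VII. The proofs are given in the appendices.

## II. Extended Hubbard model

We study hard-core bosons on an open chain of $L$ sites with spacing $\lambda$ along $z$:

$$
H=-t\sum_i\big(b_i^\dagger b_{i+1}+{\rm H.c.}\big)+\sum_i\sum_{j>0}V_j\,n_in_{i+j}. \tag{1}
$$

The dipoles lie in the $xz$ plane, at an angle $\alpha$ to the chain. The coupling $V_j$ is the average of the dipolar potential

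$$
\frac{C_{dd}}{4\pi |\mathbf r|^3}\Big[1-3\frac{(x\sin\alpha+z\cos\alpha)^2}{|\mathbf r|^2}\Big]
$$

over two on-site densities $j$ sites apart. The on-site wave function is $\phi_0(x,y)W(z)$, with $W$ the Wannier function and $\phi_0$ the ground state of the transversal trap. We leave the trap arbitrary. We assume only that $\phi_0$ and $W$ are bounded and decay exponentially, and that $\phi_0$ has finite kinetic energy.

We write $V_j=VG_j$, where $V>0$ is the strength and the sequence $G_j$ is fixed. The tail has *exponent* $\beta$ if it has an asymptotic expansion

$$
G_j\sim\sum_{p\ge0}c_p\,j^{-\beta-p},\qquad c_0\neq0 . \tag{2}
$$

With $\varepsilon=t/V$, we have $H=V(H_0+\varepsilon T)$, where $H_0$ is the interaction and $T$ the hopping. Time is denoted by $\tau$, and $\hbar=1$.

## III. The dipolar tail

Let $\tilde n(k,\varphi)$ be the Fourier transform of $|\phi_0|^2$ in polar coordinates, and let $\langle\cdot\rangle_\varphi$ be the angular average. Apart from a contact term, the interaction along the tube is (App. A)

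$$
U(z)=\frac{C_{dd}}{4\pi}\int_0^\infty dk\,k^2F(k)\,e^{-k|z|}, \tag{3}
$$

$$
F(k)=\frac{1-3\cos^2\alpha}{2}\big\langle|\tilde n|^2\big\rangle_\varphi+\frac{\sin^2\alpha}{2}\big\langle|\tilde n|^2\cos2\varphi\big\rangle_\varphi . \tag{4}
$$

At the magic angle, $3\cos^2\alpha=1$, the first term vanishes, and with it the $1/j^3$ tail. The second term survives if the trap is anisotropic.

**Theorem 1.** *(i) If $F\equiv0$, only an exponentially small overlap term remains in $V_j$. Otherwise the tail has exponent $\beta=2\sigma+3$ for an integer $\sigma\ge0$, and $\sigma\geq1$ exactly at the magic angle.*

*(ii) Every $\sigma\ge1$ is realized by an arbitrarily weak, smooth, localized deformation of an isotropic harmonic trap.*

For a trap with oscillator length $l_\perp$, the deformation in (ii) is specified by

$$
\tilde n=e^{-k^2l_\perp^2/4}+a\,(kl_\perp)^{2\sigma}e^{-k^2l_\perp^2/8}\cos2\varphi , \tag{5}
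$$

with small $a\neq0$. The case $\beta=5$ also arises in an elliptical harmonic trap. For oscillator lengths $l_x\ne l_y$, Eq. (4) gives $F\simeq k^2(l_y^2-l_x^2)/24$ at the magic angle, so that

$$
V_j\simeq\frac{C_{dd}\,(l_y^2-l_x^2)}{4\pi(j\lambda)^5}\qquad(j\to\infty). \tag{6}
$$

Theorem 1 holds for the exact Wannier functions. A closed form follows if, as in Ref. [5], we take $W\propto e^{-z^2/2l^2}$ and neglect the overlap between sites. For $l^2<3l_\perp^2/4$, the trap (5) then gives

$$
V_j\propto f_\sigma(\sqrt B\,j),\qquad f_\sigma(\xi)=\int_0^\infty du\,u^{2\sigma+2}e^{-u^2/2-\xi u}, \tag{7}
$$

with $B=\lambda^2/(3l_\perp^2/4-l^2)$. The tail of Ref. [5] is the member $\sigma=0$ of this family, with $B=\lambda^2/(l_\perp^2-l^2)$.

In the same approximation, superpositions of the deformations (5) reproduce *any* summable sequence of couplings, up to a positive factor and an arbitrarily small error in $\sum_j|G_j|$ (App. A). In particular, any summable power law can be approximated at all distances at once.

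## IV. Resonant clusters

A particle hopping from site $0$ to site $1$ changes $H_0$ by

$$
\Delta=\sum_{j\ge1}(G_j-G_{j+1})(n_{1+j}-n_{-j}). \tag{8}
$$

For a finite-range interaction, $\Delta$ vanishes on a fixed fraction of the bonds of a random configuration, however large $V/t$ is. An infinite tail smooths the distribution of $\Delta$. This effect is known for quenched Bernoulli potentials [15]. We need a version that treats several processes at once, uniformly in their relative positions.

From now on, $\mathbb P$ denotes the distribution in which the sites are occupied independently with probability $0<\rho<1$. For a vector $v$ on the chain, let $\psi_v(y)=\sum_xv_xG_{|x-y|}$, for $y$ outside its support.

**Lemma 1.** *Assume Eq. (2) with $\beta>2$, and fix an integer $s$. Let $v_1,\dots,v_j$ be linearly independent vectors with entries $0,\pm1$, supported in a set $X$ of at most $s$ sites. Put $Y_i=\sum_{y\notin X}\psi_{v_i}(y)n_y$. Then, for $1/L\le\delta\le1$ and any real $a_i$,*

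$$
\mathbb P\big(|Y_i-a_i|\le3\delta\ \text{for all }i\big)\le C\delta^j, \tag{9}
$$

*where $C$ depends only on $s$, $\rho$ and $G$.*

The proof is in App. B. Each independent resonance of width $\delta$ thus costs a factor $\delta$ in probability.

Rarity alone does not imply localization, because one resonant hop can bring others into resonance. Two distant non-resonant hops can also compensate each other. We therefore follow all resonant processes up to a length $\ell$ somewhat below $1/\delta$, and show that they form clusters of bounded size with overwhelming probability (App. C). Longer processes are weak, since two hops interact through the second difference of $G_j$, which decays as $j^{-\beta-2}$. Our perturbation theory (App. D) allows $\delta$ slightly above $\sqrt\varepsilon$. This choice produces the exponent $\beta/2$ below.

## V. Dynamics for general initial Fock states

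Prepare a Fock state drawn from $\mathbb P$, evolve it with Eq. (1), and measure site $x$ at time $\tau$. Let $P_x(\tau)$ be the probability that the outcome differs from the initial occupation.

**Theorem 2.** *Let the tail have exponent $\beta>2$, and let $1\le\gamma<\beta/2$. There is a constant $C$, depending only on $G$, $\rho$ and $\gamma$, such that for all $L\ge V/t$ and all sites $x$,*

$$
P_x(\tau)\le C\Big(\frac tV\Big)^{\nu}\quad\text{for}\quad 0\le t\tau\le\Big(\frac Vt\Big)^{\gamma},\qquad \nu=\frac{\beta-2\gamma}{6\beta}. \tag{10}
$$

The proof is completed in App. E. It requires no non-resonance assumption on the couplings.

Equation (10) controls the inhomogeneity parameter of Ref. [5],

$$
\eta=\frac{1}{2L\bar n(1-\bar n)}\sum_x|\langle n_x\rangle-\bar n|,
$$

where $\bar n$ is the filling. For a given Fock state, let $\bar P$ be the site average of the probability of a changed occupation. The triangle inequality gives $\eta\ge1-\bar P/[2\bar n(1-\bar n)]$. By Markov's inequality, at any time allowed in Eq. (10), $\bar P\le\varepsilon^{\nu/2}$ except on a set of initial states of probability $C\varepsilon^{\nu/2}$. Hence $\eta\to1$ in probability as $V/t\to\infty$.

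Combining the two theorems gives the following guarantees.

| Confinement | $\beta$ | Frozen for $t\tau\le(V/t)^\gamma$, for any |
|---|---|---|
| Any trap, away from the magic angle | $3$ | $\gamma<3/2$ |
| Elliptical trap, magic angle | $5$ | $\gamma<5/2$ |
| Trap (5), magic angle | $2\sigma+3$ | $\gamma<\sigma+3/2$ |

**Corollary.** *For every $\gamma$ there is a transversal confinement for which typical Fock states remain frozen during $(V/t)^\gamma$ hopping times, in arbitrarily long chains.*

A golden-rule estimate, with hopping $t$ and detunings spread over a width $V$, would predict relaxation after $V/t$ hopping times, corresponding to $\gamma=1$. The first row rules this out for every confinement considered in Ref. [5].

## VI. Experimental relevance

The $1/j^5$ tail needs only unequal transversal frequencies and a tilted polarizing field. Higher exponents need a shaped potential, and the deformation amplitude $a$, which sets $V$, must be small.

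The magic angle need not be exact. If the couplings are perturbed by $\delta V_j$, the right-hand side of Eq. (10) increases by at most $C\tau\sum_j|\delta V_j|$ (App. E). An angular error therefore becomes relevant only at times of the order of its inverse, in units of $1/V$.

Our results concern the model (1). Virtual transversal excitations generate further interactions, also at the magic angle [16], and they must be negligible on the time scale of interest. We have not estimated the constant in Eq. (10), which depends on the tail. The theorem thus does not imply that a larger $\beta$ gives a longer lifetime at moderate $V/t$, where the first couplings dominate [5,7].

## VII. Conclusions

A static transversal confinement can give a one-dimensional polar lattice gas any odd tail exponent $\beta\ge3$, and no other power. Typical Fock states then survive for at least $(V/t)^{\gamma}$ hopping times for every $\gamma<\beta/2$, in arbitrarily long chains. The guaranteed lifetime exponent can hence be made as large as desired.

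The bound is one-sided, and we do not claim that $\beta/2$ is optimal. Whether a single fixed power-law tail localizes typical states to all orders in $t/V$ is not settled here.

## Appendix A: Derivation of the tails

The Fourier transform of the dipolar potential is

$$
C_{dd}\Big[\cos^2\alpha-\frac13+\frac{k^2(\cos^2\varphi\sin^2\alpha-\cos^2\alpha)+kk_z\cos\varphi\sin2\alpha}{k^2+k_z^2}\Big].
$$

We multiply by $|\tilde n|^2$ and integrate over the transversal momentum. The term linear in $k_z$ drops out, because $|\tilde n|^2$ is even. The constant gives a contact term $g\,\delta(z)$. The transform of $1/(k^2+k_z^2)$ is $e^{-k|z|}/2k$, which yields Eqs. (3) and (4). Thus

$$
V_j=g\,w(j\lambda)+\int dz\,w(z-j\lambda)\,U(z), \tag{A1}
$$

where $w$, the autocorrelation of $|W|^2$, is even, normalized and exponentially decaying. The function $U$ is bounded, since $|\phi_0|^2$ has a square-integrable gradient.

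*Proof of Theorem 1(i).* The exponential decay of $\phi_0$ makes $F$ real analytic, and the angular average makes it even. If $F\equiv0$, only the first term of Eq. (A1) remains. Otherwise $F=\sum_{p\ge\sigma}F_pk^{2p}$ near zero, with $F_\sigma\ne0$. Watson's lemma gives

$$
U(z)\sim\frac{C_{dd}}{4\pi}\sum_{p\ge\sigma}\frac{(2p+2)!\,F_p}{z^{2p+3}} .
$$

In Eq. (A1), the region $|z-j\lambda|>j\lambda/2$ contributes an exponentially small amount. In the remaining region we expand each power about $j\lambda$. This gives Eq. (2) with $\beta=2\sigma+3$. Finally, $F(0)=(1-3\cos^2\alpha)/2$ vanishes only at the magic angle.

*Proof of Theorem 1(ii).* Let $g_b=e^{-(x^2+y^2)/b^2}/\pi b^2$. Equation (5) is the transform of

$$
n=g_{l_\perp}+a\,l_\perp^{2\sigma}(-\nabla^2)^{\sigma-1}(\partial_y^2-\partial_x^2)\,g_{l_\perp/\sqrt2}.
$$

The ratio of the second term to the first is $a$ times a polynomial times a Gaussian. For small $a$, $n$ is therefore a positive, normalized density. The nodeless function $\sqrt n$ is the ground state of the potential $\nabla^2\sqrt n/(2M\sqrt n)$, with $M$ the particle mass. Up to a constant, this is the harmonic potential plus a smooth, rapidly decaying term of order $a$. At the magic angle,

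$$
F=\frac a3\,(kl_\perp)^{2\sigma}e^{-3k^2l_\perp^2/8}, \tag{A2}
$$

which proves (ii). ∎

*Closed form and approximation property.* For Gaussian $W$ without overlap, the convolution (A1) multiplies the integrand of Eq. (3) by $e^{k^2l^2/2}$. Equation (A2) then gives Eq. (7).

Since $\langle\cos^32\varphi\rangle_\varphi=0$, $F$ is linear in the deformation. Every finite combination of the sequences $f_\sigma(\sqrt Bj)$ with $\sigma\ge1$ is thus realized up to a positive factor.

Suppose that a bounded sequence $d_j$ annihilates all these sequences. Then all even moments of $u^4e^{-u^2/2}\sum_jd_je^{-\sqrt Bju}$ on $u>0$ vanish. Its cosine transform is entire, so it vanishes identically, and all $d_j=0$. By the Hahn–Banach theorem, the combinations are dense among summable sequences.

## Appendix B: Distribution of the detunings

We prove Lemma 1. Constants $C,c>0$ may change from line to line.

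Esseen's concentration inequality [17] bounds the left-hand side of Eq. (9) by

$$
C\delta^j\int_{|\zeta|_\infty\le1/\delta}d^j\zeta\;\big|\mathbb E\,e^{i\zeta\cdot Y}\big| .
$$

Put $\xi=\sum_i\zeta_iv_i$ and $\Xi=\max_x|\xi_x|$. Only finitely many matrices can represent the $v_i$ on $X$, and each has full rank. Hence $c|\zeta|_\infty\le\Xi\le sL$. Independence of the sites gives

$$
\big|\mathbb E\,e^{i\zeta\cdot Y}\big|\le\exp\Big[-2\rho(1-\rho)\sum_{y\notin X}\sin^2\frac{\psi_\xi(y)}2\Big].
$$

It suffices to show that the sum is at least $c\,\Xi^{c}$ for large $\Xi$. We do so by taking a high-order difference of $\psi_\xi$, which isolates one group of sites of $X$.

*Separation of scales.* Choose $x_0$ with $|\xi_{x_0}|=\Xi$. By reflection we may assume that it lies in the left half of the chain. Let $\theta=1/(4s+\lceil\beta\rceil)$. One of the $s$ intervals $(\Xi^{\theta^{i+1}},\Xi^{\theta^i}]$, $1\le i\le s$, contains none of the distances $|x-x_0|$ with $x\in X$.

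For this $i$, set $R=\Xi^{\theta^i}$ and $Q=\theta^{-i}$. Then $\Xi=R^Q$, and $Q\ge\beta+s$ is an integer. Each $x\in X$ is either *near*, with $|x-x_0|\le R^\theta$, or *far*, with $|x-x_0|>R$.

*Multipole expansion.* Let $\nabla$ be the forward difference and $b=\beta+2Q$. By Eq. (2), $\nabla^{2Q}G_j$ has an expansion with leading power $j^{-b}$. For $R^{1/3}\le y\le2R^{1/2}$, the site $x_0+y$ belongs to the chain but not to $X$. Using $\theta s\le1/4$, we obtain

$$
\nabla^{2Q}\psi_\xi(x_0+y)=\sum_{p<s}\frac{\mu_p}{y^{b+p}}+O\Big(\frac{\Xi R^{1/4}}{y^{b+s}}\Big)+O\Big(\frac{\Xi}{R^{b}}\Big). \tag{B1}
$$

The last term accounts for the far sites. The coefficients are $\mu_p=\sum_{x\ \rm near}\xi_x\,\Pi_p(x-x_0)$, where $\Pi_p$ is a fixed polynomial of degree exactly $p$.

Consider the polynomial $\prod[1-u/(x-x_0)]$ in $u$, with the product over near $x\ne x_0$. It has degree below $s$ and bounded coefficients, so it is a bounded combination of the $\Pi_p$. Summing its values at $u=x-x_0$ against $\xi_x$ over the near sites gives $\xi_{x_0}$. Therefore

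$$
c\,\Xi\le\max_p|\mu_p|\le C\,\Xi R^{1/4}. \tag{B2}
$$

*Choice of the distance.* The function $\Phi(y)=\max_p|\mu_p|y^{-b-p}$ is continuous and decreasing. Since $b+s-1\le3Q-1$, Eq. (B2) gives

$$
\Phi(R^{1/3})\ge cR^{1/3},\qquad \Phi(R^{1/2})\le CR^{1/4-\beta/2}.
$$

For large $\Xi$ there is thus a $d\in(R^{1/3},R^{1/2})$ with $\Phi(d)=1/(2s)$.

On $[d,2d]$, the first error in Eq. (B1) is at most $C\Phi(d)R^{1/4}/d\le CR^{-1/12}$, and the second is at most $CR^{-Q}$. The main term is $(d/y)^b$ times a polynomial in $d/y$ of degree below $s$, whose largest coefficient has modulus $1/(2s)$. The main term has modulus at most $1/2$. By equivalence of norms on such polynomials, its modulus is at least $c$ on a subinterval of length $cd$.

On that subinterval, $\nabla^{2Q}\psi_\xi$ stays a distance $c$ from $2\pi\mathbb Z$. For each of its points, one of the $2Q+1$ values of $\psi_\xi$ entering the difference is then at least $c\,4^{-Q}$ away from $2\pi\mathbb Z$. The sum of the squared sines is thus at least $cd\ge c\,\Xi^{\theta^s/3}$. ∎

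## Appendix C: Size of the resonant clusters

In Apps. C–E, constants depend only on $G$, $\rho$ and $\gamma$. We take $\varepsilon$ small, since otherwise Eq. (10) is trivial. With $\nu$ as in Eq. (10), define

$$
\delta=\varepsilon^{1/2-\nu},\qquad\kappa=\frac{\varepsilon}{\delta^2}=\varepsilon^{2\nu},\qquad K=\Big\lceil\frac{\gamma+3}{\nu}\Big\rceil,
$$

$$
r=C_0\,\delta^{-1/\beta},\qquad\ell=\kappa\,\delta^{-1+1/\beta}. \tag{C1}
$$

The constant $C_0$ is fixed below. The condition $\gamma\ge1$ gives $3\nu\le(1-2/\beta)/2$, and hence $\delta^{-1/\beta}\le\ell\le1/\delta$.

*Moves.* A hop along a directed bond $e$ changes the configuration by a vector $v_e$. For a list $\mathbf e=(e_1,\dots,e_m)$, define the span

$$
S(\mathbf e)=\min_{\rm trees}\ \prod_{(i,j)}\big(1+|e_i-e_j|\big).
$$

The minimum is over spanning trees on $\{1,\dots,m\}$, the product is over their edges, and $|e_i-e_j|$ is the distance between bond centers. Summing over trees shows that, for fixed $m$ and $a>1$,

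$$
\sum_{\mathbf e\ \text{containing a given bond}}S(\mathbf e)^{-a}\le C. \tag{C2}
$$

A *move* is a nonzero vector $v=\sum_iv_{e_i}$ with entries $0,\pm1$, obtained from a list with $m\le K$ and $S\le\ell$. Its support has at most $2K$ sites and diameter at most $\ell$. By Eq. (C2) with $a=1+\nu$, each site belongs to the support of at most $C\ell\varepsilon^{-\nu}$ moves.

If $n$ and $n+v$ are configurations, their energy difference is

$$
\Delta_v(n)=H_0(n+v)-H_0(n)=c_v+\sum_{y\notin{\rm supp}\,v}\psi_v(y)\,n_y ,
$$

with $c_v$ independent of $n$. Let $\tilde\Delta_v$ omit the sites farther than $r$ from the support. The support splits into neutral groups of diameter at most $K$, and $|G_{j+1}-G_j|\le Cj^{-\beta-1}$. The omitted terms therefore sum to at most $Cr^{-\beta}$. We choose $C_0$ so that $|\Delta_v-\tilde\Delta_v|\le\delta$.

We call $v$ *open* at $n$ if $n+v$ is a configuration and $|\tilde\Delta_v(n)|\le2\delta$. In that case $-v$ is open at $n+v$.

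*The active set.* Fix an interval $\Lambda$ and a configuration $n$. A set $X$ is *closed* if it contains the support of every move in $\Lambda$ that is open at some configuration equal to $n$ outside $X$.

A *chain* for $n$ is a list of moves $v_1,\dots,v_j$ with the following two properties, where $X_i$ is the union of the first $i$ supports and $X_0=\emptyset$:

1. The support of $v_i$ contains a site outside $X_{i-1}$.
2. The move $v_i$ is open at some configuration equal to $n$ outside $X_{i-1}$.

By induction, every chain in $\Lambda$ lies in every closed set. The support of a chain in $\Lambda$ that cannot be extended is closed. It is therefore the smallest closed set, which we denote by $\mathcal A(n,\Lambda)$.

If a move $v$ in $\Lambda$ is open at $n$, its support lies in $\mathcal A(n,\Lambda)$, so this set is also closed for $n+v$. The same argument applied to $-v$ gives

$$
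\mathcal A(n+v,\Lambda)=\mathcal A(n,\Lambda). \tag{C3}
$$

Now fix the site $x$. Let $\Lambda$, $\Lambda_1$ and $\Lambda_2$ consist of the sites within distance $K(\ell+r)$, $K(\ell+r)+r$ and $(K+1)(\ell+r)$ of $x$, respectively. Each has at most $C\ell$ sites. Define

$$
I(n)=\begin{cases}n_x,&x\notin\mathcal A(n,\Lambda),\\0,&\text{otherwise.}\end{cases}
$$

This function depends only on the occupations in $\Lambda_1$.

**Lemma 2.** *We have $\mathbb P(I\ne n_x)\le C\varepsilon^\nu$. Moreover, there is a set $\mathcal B$ of configurations with $\mathbb P(\mathcal B)\le C\varepsilon^{\gamma+2}$ such that $I(n+v)=I(n)$ whenever $v$ is open at $n$ and $n,\,n+v\notin\mathcal B$.*

*Proof.* Link two moves if their supports are within distance $r$. Whether a move is open depends only on sites within that distance of its support. Each connected component of a chain, or of an initial segment of a chain, is therefore itself a chain.

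Consider a fixed list of $j\le4K^2$ moves with property 1, and let $X$ be the union of their supports. Property 1 makes the moves linearly independent. Property 2 forces each $Y_i$ of Lemma 1 to lie within $3\delta$ of one of at most $2^{|X|}$ prescribed numbers. The list is thus a chain with probability at most $C\delta^j$.

There are at most $C(r\ell\varepsilon^{-\nu})^j$ connected lists through a given site, and $r\ell\delta=C_0\varepsilon^{2\nu}$. Hence, for $j\le4K^2$,

$$
\mathbb P(\text{a connected chain of $j$ moves covers a given site})\le C\varepsilon^{\nu j}. \tag{C4}
$$

Let $\mathcal B$ be the event that $\Lambda_2$ contains a connected chain of at least $K$ moves. We reduce it to chains of bounded length by the intermediate-size argument of bootstrap percolation [18].

Add the moves of such a chain one at a time. Distinct components are more than $r$ apart, so at most two lie within distance $r$ of any site. A new move therefore joins at most $4K$ components. The first component to reach $K$ moves has at most $4K^2$ moves. Equation (C4) then gives

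$$
\mathbb P(\mathcal B)\le C|\Lambda_2|\,\varepsilon^{\nu K}\le C\varepsilon^{\gamma+2}.
$$

Let $n\notin\mathcal B$ and $x\in\mathcal A(n,\Lambda_2)$. Then $x$ is covered by a connected chain of fewer than $K$ moves, which must lie in $\Lambda$. With Eq. (C4), this proves the first claim. It also shows that, outside $\mathcal B$, we may replace $\Lambda$ by $\Lambda_2$ in the definition of $I$.

A move that avoids $\Lambda_1$ does not change $I$. Any other move lies in $\Lambda_2$. If it is open, it preserves $\mathcal A(n,\Lambda_2)$ by Eq. (C3), and it changes no occupation outside that set. This proves the second claim. ∎

## Appendix D: Removal of the non-resonant processes

*Words.* Let $h_e$ be the hopping operator along $e$, and let

$$
h_e(s)=e^{iH_0s}h_e\,e^{-iH_0s}=h_e\,e^{is\Delta_{v_e}}.
$$

A *word* is a product $w=h_{e_1}(s_1)\cdots h_{e_m}(s_m)$. It maps $|n\rangle$ either to zero or to a phase times $|n+v\rangle$, where $v=\sum_iv_{e_i}$.

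For bonds $e,e'$ without a common site,

$$
h_e(s)\,h_{e'}(s')=e^{i(s-s')J_{ee'}}\,h_{e'}(s')\,h_e(s),
$$

where $J_{ee'}=\sum_{x,y}v_e(x)\,G_{|x-y|}\,v_{e'}(y)$. This is a second difference of $G$, so $|J_{ee'}|\le C(1+|e-e'|)^{-\beta-2}$.

It follows that, for any two words, $[w,w']$ is a combination of the words $ww'$ and $w'w$ with coefficients bounded by

$$
\frac C\delta\,\frac{(1+\delta|\mathbf s|)(1+\delta|\mathbf s'|)}{(1+d)^{\beta+2}}. \tag{D1}
$$

Here $d$ is the smallest distance between a bond of $w$ and a bond of $w'$. If the words share a site, the bound is trivial.

We write $Y\in\mathcal O_m(a)$ if $Y=\sum_{\mathbf e}\int\mu_{\mathbf e}(d\mathbf s)\,w(\mathbf e,\mathbf s)$, with words of length $m$ and complex measures that satisfy, for every $p\ge0$,

$$
\int|\mu_{\mathbf e}|(d\mathbf s)\,(1+\delta|\mathbf s|)^p\le C_p\,a\,S(\mathbf e)^{-\beta-2}. \tag{D2}
$$

Since $S(\mathbf e,\mathbf e')\le S(\mathbf e)S(\mathbf e')(1+d)$, Eq. (D1) gives

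$$
[\mathcal O_m(a),\mathcal O_{m'}(a')]\subset\mathcal O_{m+m'}(aa'/\delta). \tag{D3}
$$

*Filters.* We separate resonant and non-resonant terms with a smooth frequency filter, as in Ref. [19]. Let $0\le\chi\le1$ be smooth and even, equal to one near zero, and zero outside $[-1,1]$. Put $f(\omega)=[1-\chi(\omega)]/\omega$.

All derivatives of $\chi$ and $f$, including the functions themselves, are square integrable. Their Fourier transforms are therefore integrable against any polynomial.

Let $\mathcal L=[H_0,\cdot\,]$. The map $e^{i\mathcal Ls}$ shifts all times in a word by $s$. Consequently $\chi(\mathcal L/\delta)$ and $f(\mathcal L/\delta)$ preserve $\mathcal O_m(a)$.

*Recursion.* Introduce a bookkeeping parameter $z$, and let $A(z)=\sum_{m=1}^Kz^mA_m$. The coefficient of $z^m$ in $e^{A(z)}(H_0+z\varepsilon T)e^{-A(z)}$ is $[A_m,H_0]+Y_m$. Here $Y_1=\varepsilon T$. For $m\geq2$, $Y_m$ consists of nested commutators of the $A_j$ with $j<m$, applied to $\varepsilon T$ or to some $[A_j,H_0]$.

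We choose

$$
Z_m=\chi(\mathcal L/\delta)\,Y_m,\qquad A_m=\delta^{-1}f(\mathcal L/\delta)\,Y_m .
$$

Then $A_m$ is anti-Hermitian and $[A_m,H_0]=Z_m-Y_m$. With $Z(z)=\sum_{m=1}^Kz^mZ_m$, we obtain, as power series in $z$,

$$
e^{A(z)}(H_0+z\varepsilon T)\,e^{-A(z)}=H_0+Z(z)+O(z^{K+1}). \tag{D4}
$$

Starting from $\varepsilon=\kappa\delta^2$, induction with Eq. (D3) gives

$$
Y_m,\,Z_m\in\mathcal O_m(\kappa^m\delta^2),\qquad A_m\in\mathcal O_m(\kappa^m\delta). \tag{D5}
$$

Since $\mathcal Lw=w\Delta_v$, the operator $Z_m$ is obtained from $Y_m$ by replacing each word $w$ by $w\,\chi(\Delta_v/\delta)$.

*Commutators with $I$.* Consider superpositions of terms $wg$, where $w$ is a word and $g$ is a function of the occupations in $\Lambda_1$. Say that such a superposition has weight $a$ if, for every $p$, the total of its absolute coefficients times $\|g\|(1+\delta|\mathbf s|)^p$ is at most $C_pa$. The operator $I$ has weight one.

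Commuting with a word $w'$ gives

$$
[w',wg]=[w',w]\,g+w\,[w',g].
$$

The last commutator vanishes unless $w'$ touches $\Lambda_1$. In that case it equals $w'g'$, with $g'$ a function on $\Lambda_1$ and $\|g'\|\le2\|g\|$.

By Eqs. (C2) and (D1), commuting with an element of $\mathcal O_m(a')$ multiplies the weight by at most $Ca'(\delta^{-1}+|\Lambda_1|)\le Ca'/\delta$. Equation (D5) now implies:

**Lemma 3.** *Any nested commutator of the operators $A_j$, $Z_j$ and $\varepsilon T$ with $I$, of fixed total order $m$, has weight and operator norm at most $C\kappa^m$, independently of $L$.*

## Appendix E: Proof of the lifetime bound

Let $\omega$ be the diagonal density matrix given by $\mathbb P$. It is a function of the particle number, so it commutes with every number-conserving operator. On such operators, $\|O\|_1={\rm tr}\,\omega|O|$ is a weighted sum of trace norms. It is a norm, it is invariant under number-conserving unitaries, and it satisfies $\|O\|_1\le\|O\|$.

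Stationarity of $\omega$ gives $P_x(\tau)={\rm tr}\,\omega\,[n_x(\tau)-n_x]^2$. Since $\|n_x(\tau)-n_x\|\le1$, any number-conserving operator $\tilde I$ satisfies

$$
P_x(\tau)\le\|n_x(\tau)-n_x\|_1\le2\|\tilde I-n_x\|_1+V\tau\,\big\|[H_0+\varepsilon T,\tilde I]\big\|_1 . \tag{E1}
$$

Expand $e^{-A(z)}Ie^{A(z)}=\sum_mz^mI_m$, and take $\tilde I=\sum_{m=0}^KI_m$. Lemmas 2 and 3 give

$$
\|\tilde I-n_x\|_1\le C(\varepsilon^\nu+\kappa)\le C\varepsilon^\nu. \tag{E2}
$$

Use $[H_0,I]=0$ and Eq. (D4). The commutator $[H_0+\varepsilon T,\tilde I]$ equals $[\varepsilon T,I_K]$ plus the sum of the Taylor coefficients, through order $K$, of $e^{-A(z)}[Z(z),I]e^{A(z)}$.

Write $A=A(1)$ and $Z=Z(1)$. Taylor's formula gives

$$
\Big\|e^{-A}[Z,I]e^{A}-\sum_{j<K}\frac{(-{\rm ad}_A)^j}{j!}[Z,I]\Big\|\le\frac{\big\|{\rm ad}_A^K[Z,I]\big\|}{K!}.
$$

By Lemma 3, this remainder, the terms of total order above $K$, and $[\varepsilon T,I_K]$ all have norm at most $C\kappa^{K+1}\le C\varepsilon^{\gamma+2}$. Unitary invariance then yields

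$$
\big\|[H_0+\varepsilon T,\tilde I]\big\|_1\le\|[Z,I]\|_1+C\varepsilon^{\gamma+2}. \tag{E3}
$$

A term $w\chi(\Delta_v/\delta)$ of $Z$ commutes with $I$ unless $v\ne0$ and $w$ touches $\Lambda_1$. The $\|\cdot\|_1$ norm of its commutator with $I$ is at most

$$
\mathbb P\big(n+v\text{ is a configuration},\ |\Delta_v(n)|\le\delta,\ I(n+v)\ne I(n)\big). \tag{E4}
$$

We distinguish two cases.

*Short words, $S\le\ell$.* On the event (E4), $v$ is a move that is open at $n$. By Lemma 2, either $n$ or $n+v$ lies in $\mathcal B$. The two configurations have equal probability, so (E4) is at most $C\varepsilon^{\gamma+2}$. The absolute coefficients of the words touching $\Lambda_1$ sum to at most $C\ell\varepsilon\le C$. Short words thus contribute at most $C\varepsilon^{\gamma+2}$.

*Long words, $S>\ell$.* These have length $m\ge2$. By Eqs. (C2), (D2) and (D5), the absolute coefficients of those touching $\Lambda_1$ sum to at most $C\ell\,\kappa^2\delta^2\,\ell^{-\beta-1+\nu}$. Lemma 1 with $j=1$ bounds (E4) by $C\delta$. Their contribution is therefore at most

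$$
C\kappa^2\delta^3\ell^{-\beta}\varepsilon^{-\nu}
=C\kappa^{2-\beta}\delta^{\beta+2}\varepsilon^{-\nu}
=C\varepsilon^{1+\beta/2-(3\beta-1)\nu}
=C\varepsilon^{1+\gamma+\nu}.
$$

The right-hand side of Eq. (E3) is hence at most $C\varepsilon^{1+\gamma+\nu}$. For $V\tau\le\varepsilon^{-1-\gamma}$, Eqs. (E1) and (E2) give $P_x(\tau)\le C\varepsilon^\nu$. This proves Theorem 2. ∎

Finally, suppose that the couplings are perturbed by $\delta V_j$, and keep the same $\tilde I$. The perturbation commutes with $\omega$ and with every function $g$. The operator $\tilde I$ has bounded weight, and each of its words changes at most $2K$ occupations. Its commutator with the perturbation therefore has norm at most $C\sum_j|\delta V_j|$. Inserting this into Eq. (E1) gives the estimate quoted in Sec. VI.
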